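\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{theoremMain}{Main Theorem}
\newcommand{\hR}{\widehat R}

\title{\bf Generalized Gray codes with exponentially many prescribed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ disjoint pairs of $n$-bit vectors, each at odd Hamming distance, can the hypercube be partitioned into $k$ paths joining them? Dvo\v{r}\'ak, Gregor and Koubek proved that it can if $k<n$ and $n\ne4$, while $n$ pairs may cut off a vertex. We determine what happens beyond this bound in large dimensions. For $n\ge100$, a vertex that is cut off is the only obstruction up to $k=2n-4$, and not for $k=2n-3$. If every vertex has at least $d$ neighbors that are not prescribed ends, where $d\le n/2$, then the largest $k$ for which the paths always exist is $n2^{(1-o(1))d}$ as $d\to\infty$. Both results follow from a characterization valid for $k\le2^{n/2}/(10n)^3$: the paths exist iff there is no obstruction on $O(\frac kn\log(2+\frac kn))$ vertices.
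\end{abstract}

\section{Introduction}

Listing $\{0,1\}^n$ so that each step changes one bit produces an $n$-bit Gray code, that is, a Hamiltonian path of the hypercube $Q_n$. By a theorem of Havel \cite{H}, any two vectors at odd distance can be its ends. Caha and Koubek \cite{CK} posed the analogous problem for several paths. A set of $k$ disjoint pairs $\{\alpha_i,\beta_i\}$ of vertices is \emph{connectable} if the vertices of $Q_n$ can be partitioned into $k$ paths, the $i$-th of which joins $\alpha_i$ to $\beta_i$.

Suppose that each pair is at odd distance. Connectability was proved for $k=2$ in \cite{D}, for $k\le(n-1)/3$ in \cite{CK}, and for $k\le(n-1)/2$ in \cite{GD}. Small $k$ in the presence of deleted vertices is treated in \cite{CG}. The strongest result known to us is that of Dvo\v{r}\'ak, Gregor and Koubek \cite{DGK}: the pairs are connectable whenever $k\le n-1$, apart from one configuration in $Q_4$. Their proof also covers certain sets of $n$ pairs.

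The bound $n-1$ is forced by a very special configuration. Call the vertices $\alpha_i,\beta_i$ \emph{terminals} and the other vertices \emph{free}. A vertex is \emph{blocked} if all its neighbors are terminals and it is not paired with one of them. A blocked vertex rules out connectability, and $n$ pairs suffice to create one. This raises the questions of when the next obstruction appears and of what the later ones look like.

To describe them, call a set $S$ of vertices \emph{servable} if there is a system of disjoint paths in which the terminals in $S$ have degree one, the free vertices in $S$ have degree two, no terminal is an inner vertex, two terminals on a common path always form a pair, and some pair is left unjoined. Logarithms are binary.

\begin{theoremMain}
Let $A$ be a set of $k\ge1$ disjoint pairs of vertices of $Q_n$, each at odd distance.
\begin{enumerate}[\upshape(1)]
\item If $n\ge100$ and $k\le2n-4$, then $A$ is connectable iff no vertex is blocked. This fails for $k=2n-3$.
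\item There is a constant $d_0$ such that the following holds for $d_0\le d\le n/2$. If every vertex has at least $d$ free neighbors and $k\le n2^{d-d^{5/6}}$, then $A$ is connectable. This fails for $k=(n-d)2^d$.
\item If $n\ge100$ and $k\le2^{n/2}/(10n)^3$, then $A$ is connectable iff every set of at most $300\frac kn\log(2+\frac kn)$ vertices is servable.
\end{enumerate}
\end{theoremMain}

Let $\mu(n,d)$ be the largest $k$ such that any at most $k$ pairs at odd distances are connectable, provided that every vertex has at least $d$ free neighbors. The theorem of \cite{DGK} says that $\mu(n,0)=n-1$ for $n\ge5$. We obtain $\mu(n,1)=2n-4$ for $n\ge100$, and $\mu(n,d)=n2^{(1-o(1))d}$ as $d\to\infty$, uniformly in $n\ge2d$. We do not settle the dimensions $n<100$, the range $d>n/2$, or whether the term $d^{5/6}$ can be replaced with a constant.

Parts (2) and (3) are proved also for pairs at even distance, subject to the necessary parity condition, and (3) allows deleted vertices. As by-products, for $n\ge100$ we extend the bound $n-1$ of \cite{DGK} to pairs of arbitrary parities and verify Locke's conjecture \cite{L} on Hamiltonian cycles in faulty hypercubes.

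Unlike \cite{DGK}, we use no induction on the dimension. We cut one Gray code at the terminals and move the loose ends by the rotations of P\'osa \cite{P}. Rotations of linear forests were developed in \cite{DMMPS,CDGHMM}. Fixing the pairing inside a reserved permutation network is an idea from work on expanders \cite{HMMP,DMMPS}, where the removal of a worst expanding set is also a standard device. The random partition in Lemma~\ref{exit} is modelled on Alon's approach to linear arboricity \cite{A}, and the example for (2) is the usual one for conditional connectivity \cite{LHN}.

Section~2 collects notation and tools. Section~3 reduces the problem to a small set of vertices, the core, and proves (3). Section~4 serves the core in the situations of (1) and (2) and gives the examples.

\section{Preliminaries}

Let $V$ be the vertex set of $Q_n$. Put $\chi(v)=1$ for even and $\chi(v)=-1$ for odd vertices $v$. For $S\subseteq V$, let $N(S)$ be the set of vertices with a neighbor in $S$, and let $N[S]=S\cup N(S)$. Two vertices have at most two common neighbors, and a vertex outside a subcube has at most one neighbor in it. A \emph{linear forest} is a spanning subgraph whose components are paths, possibly single vertices.

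We adapt the terminology of \cite{DGK}. A \emph{pair-set} $A$ is a set of disjoint pairs $\{\alpha,\beta\}$ of vertices, where $\alpha=\beta$ is allowed but at least one pair is \emph{proper}, that is, has $\alpha\ne\beta$. Let $U$ be the union of the pairs. The vertices of proper pairs are \emph{terminals}, the other vertices of $U$ are \emph{faulty}, and the vertices outside $U$ are \emph{free}. The \emph{demand} $b(v)$ equals $0$, $1$ or $2$ according as $v$ is faulty, a terminal or free. A pair is \emph{odd} or \emph{even} according to the distance of its vertices. We call $A$
\begin{description}
\item \emph{pure} if all its pairs are proper;
\item \emph{odd} if all its pairs are odd;
\item \emph{balanced} if $\sum_v\chi(v)b(v)=0$.
\end{description}
A pure pair-set is balanced iff it has equally many even and odd terminals. In particular, odd pair-sets are balanced.

A \emph{connector} of $A$ is a linear forest with degrees $b(v)$ in which every proper pair is joined by a path, and $A$ is \emph{connectable} if it has one. Every edge has one even and one odd end, so connectable pair-sets are balanced. A \emph{partial connector} is a linear forest $F$ with $\deg_F\le b$ in which two terminals on a common path always form a pair and some proper pair is not joined. It \emph{serves} $S$ if $\deg_F=b$ on $S$, and then $S$ is \emph{servable}. A vertex with $\deg_F(v)<b(v)$ is \emph{deficient}, and the \emph{deficiency} of $F$ on $S$ is $\sum_{v\in S}(b(v)-\deg_F(v))$.

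Besides the theorems of Hall and of Ford and Fulkerson, we need the following known results.

\begin{proposition}\label{known}\
\begin{enumerate}[\upshape(1)]
\item{\rm\cite{Har}} Among the sets $S\subseteq V$ of a given size at most $\sum_{i\le r}\binom ni$, the minimum of $|N[S]|$ is attained by a set of vectors of weight at most $r$.
\item{\rm\cite{Hart}} A nonempty set $W\subseteq V$ spans at most $\frac12|W|\log|W|$ edges.
\item{\rm\cite{B}} Every permutation of the vertices of $Q_a$ is a product of $2a-1$ permutations, each of which exchanges the ends of some edges of one direction and fixes the other vertices.
\item{\rm(Chernoff bound)} If $X$ is binomial, $\mathbb EX\le M$ and $0\le t\le M$, then $\Pr(|X-\mathbb EX|\ge t)\le2e^{-t^2/(3M)}$.
\item{\rm(Local lemma \cite{AS})} If each of finitely many events has probability at most $q$ and is mutually independent of all but at most $\Delta$ others, and $eq(\Delta+1)\le1$, then with positive probability none of them occurs.
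\end{enumerate}
\end{proposition}

Throughout the paper, $\tau=2^{n/2}/n$.

\begin{lemma}\label{expand}
If $r<n$ and $|S|\le\sum_{i\le r}\binom ni$, then $|N[S]|\ge\frac{n-r}{r+1}|S|$. In particular, if $n\ge100$ and $|S|\le\tau$, then $|N[S]|\ge6|S|$.
\end{lemma}
\begin{proof}
By Proposition~\ref{known}\,(1) we may assume that the vectors of $S$ have weight at most $r$. By double counting, $s$ vectors of weight $i$ have at least $\frac{n-i}{i+1}s$ neighbors of weight $i+1$. Summing over $i$ gives the first statement. For the second take $r=\lfloor(n-6)/7\rfloor$. Then $\frac{n-r}{r+1}\ge6$ and $r\ge n/8$. As $\binom{7r}r6^{6r}$ is the largest term in the expansion of $(1+6)^{7r}$, we have $\binom nr\ge\binom{7r}r\ge(7^7/6^6)^r/(7r+1)\ge16^r/n\ge\tau$.
\end{proof}

\begin{lemma}\label{residual}
Let $F$ be a partial connector of a balanced pair-set $A$. There is a balanced pair-set $A'$ with demands $b-\deg_F$ such that $A$ is connectable if $A'$ is.
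\end{lemma}
\begin{proof}
For a terminal $\alpha$ of an unjoined pair, let $\alpha^*$ be the other end of its path in $F$, with $\alpha^*=\alpha$ if $\alpha$ is isolated. Replace each unjoined proper pair $\{\alpha,\beta\}$ with $\{\alpha^*,\beta^*\}$. Suppose that the paths of $F$ with an edge and without a terminal have ends $x_j,y_j$ for $j=1,\dots,t$. If $t>0$, replace one of the new pairs $\{\alpha^*,\beta^*\}$ with $\{\alpha^*,x_1\},\{y_1,x_2\},\dots,\{y_t,\beta^*\}$. Declare all vertices with $\deg_F(v)=b(v)$ faulty. The resulting pair-set $A'$ has demands $b-\deg_F$. It is balanced since $\sum_v\chi(v)\deg_F(v)=0$. The union of $F$ with a connector of $A'$ is a connector of $A$.
\end{proof}

Let $(F,v)$ be a linear forest with a \emph{marked} vertex $v$. If $u$ is a neighbor of $v$, $uv\notin F$ and $uw\in F$, then passing to $(F+uv-uw,\,w)$ is a \emph{rotation} with \emph{pivot} $u$. The next lemma is P\'osa's argument.

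\begin{lemma}\label{posa}
Let $\mathcal F$ be a family of marked linear forests, $(F_0,v_0)\in\mathcal F$ and $Y\subseteq V$. Let $\mathcal F_j$ consist of the members reachable from $(F_0,v_0)$ within $\mathcal F$ by at most $j$ rotations with pivots in $Y$, and let $S_j$ be the set of their marked vertices. Suppose that for every $(F,v)\in\mathcal F_j$ and every neighbor $u\in Y$ of $v$ with $uv\notin F$, some rotation with pivot $u$ leads to a member of $\mathcal F$. Then $|N(S_j)\cap Y|\le2|S_{j+1}|$.
\end{lemma}
\begin{proof}
Marked vertices have the parity of $v_0$ and pivots have the other parity. Let $(F,v)\in\mathcal F_j$ and let $u\in Y$ be a neighbor of $v$. It suffices to show that $u$ is joined in $F_0$ to a vertex of $S_{j+1}$. If $u$ was a pivot on the way to $(F,v)$, then its first use marked such a vertex. Otherwise $u$ has the same edges in $F$ as in $F_0$. Either $uv$ is one of them, or a rotation with pivot $u$ marks the other end of one of them.
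\end{proof}

\section{Reduction to the core}

Write vertices as $(x_1,x_2,y)$, where $x_1,x_2$ are bits and $y$ is a vertex of a smaller cube. The four vertices with a given $y$ form the \emph{block} $y$. Those with $x_1=0$ are \emph{lower} and those with $x_1=1$ are \emph{upper}, so each block has a lower edge and an upper edge. Its \emph{arch} is the path $(0,0,y),(1,0,y),(1,1,y),(0,1,y)$. If $y,y'$ are adjacent, then each upper vertex of $y$ has exactly one neighbor in $y'$, which is upper. Hence a path ending at an upper vertex of $y_0$ can be \emph{threaded} along a path $y_0,y_1,\dots,y_\ell$ by traversing the upper edges of $y_1,\dots,y_\ell$ in turn. This preserves the parity of its end.

We first construct a subcube in which any pairing of suitably placed terminals can be realized.

\begin{lemma}\label{router}
Let $a\ge4$, let $c$ be even with $2^{c/2}\ge2a$, and put $R=Q_a\times Q_c$ and $\hR=Q_2\times R$. Call the vertices of $Q_a\times\{0\}$ \emph{ports}. Let $A$ be a balanced pure pair-set in $\hR$ with $|A|\le2^{a-4}$ whose terminals are upper vertices of distinct port blocks. Then $A$ is connectable in $\hR$.
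\end{lemma}
\begin{proof}
Take a path $0=g_0,g_1,\dots,g_{2a-1}$ in $Q_{c/2}$. The vertices $h_i=(g_i,g_i)$, $s_i=(g_{i-1},g_i)$ and $t_i=(g_i,g_{i-1})$ of $Q_c$ are distinct, and $h_{i-1}s_ih_it_i$ is a $4$-cycle. Write $h=h_{2a-1}$.

For every permutation $\pi$ of $Q_a$, there are disjoint paths in $R$ from $(z,0)$ to $(\pi(z),h)$, $z\in Q_a$. Indeed, factor $\pi$ by Proposition~\ref{known}\,(3). If the $i$-th factor fixes $z$, use $(z,h_{i-1}),(z,s_i),(z,h_i)$. If it exchanges $z$ and $z'$, use
$$(z,h_{i-1}),(z,s_i),(z',s_i),(z',h_i)\qquad\text{and}\qquad(z',h_{i-1}),(z',t_i),(z,t_i),(z,h_i).$$
These paths meet $Q_a\times\{h\}$ only in their last vertices.

As $A$ is balanced, it splits into groups, each consisting of one odd pair or of two even pairs lying in opposite parity classes. Partition $Q_a\times\{h\}$ into $4$-dimensional subcubes, assign a different one to each group, and choose a \emph{center} in it. Choose $\pi$ so that the ports of each group are sent to neighbors of its center in this subcube. From every terminal, cross the upper edge of its block and thread along the path of its port. The resulting paths are disjoint and avoid the center blocks. Each ends at an upper vertex of parity opposite to that of its terminal, in a block adjacent to the center. Complete an odd pair through the upper edge of the center block. Complete two even pairs through one upper vertex of the center block each. Now all pairs are joined, and in every block both upper vertices are covered or neither is.

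A Hamiltonian cycle of $R$ has even length, so it lifts to a cycle that consists of all lower vertices and contains all lower edges. In each block with uncovered upper vertices, replace the lower edge with the arch. Finally, in the block of one terminal replace the upper and the lower edge with the other two edges of the block. This merges the cycle into a path and gives a connector.
\end{proof}

The main step shows that expansion of small sets suffices for connectability.

\begin{proposition}\label{expanding}
Let $n\ge100$ and let $A$ be a balanced pair-set with $m=|U|\le\tau/(80n^2)$. Suppose that $|N(S)\setminus U|\ge4|S|$ for every set $S$ of at most $\tau/2$ non-faulty vertices. Then $A$ is connectable.
\end{proposition}
\begin{proof}
Index the blocks by the vertices of $B=Q_{n-2}$. Choose $a$ with $\tau/8<2^a\le\tau/4$ and put $c=2\lceil\log n\rceil$. Then $2^a>10n^2m$. Fixing all but the first $a+c$ coordinates splits $B$ into $2^{n-2-a-c}>\tau/4>m$ subcubes. One of them, $R$, has no block meeting $U$, and by translation we may assume that its fixed coordinates are zero. Let $\hR$ be the union of its blocks, with ports as in Lemma~\ref{router}.

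A \emph{state} is a linear forest $F$ with $\deg_F\le b$ such that
\begin{enumerate}[(i)]
\item no path of $F$ contains two terminals;
\item every edge of $F$ meeting $\hR$ joins an upper vertex of a port block to a vertex outside $\hR$, and each port block meets at most one edge of $F$.
\end{enumerate}
A port is \emph{used} if its block meets an edge. The deficiency of a state means its deficiency on $V\setminus\hR$. A block outside $\hR$ is \emph{intact} if it is disjoint from $U$ and its arch lies in $F$. Let $Z(F)\subseteq B$ consist of the used ports and of the vertices of $B\setminus R$ whose blocks are not intact.

The reflected Gray code of $B$ in which the first coordinates change fastest lists $R$ first. So $B-R$ has a Hamiltonian path. Joining the arches along it gives a Hamiltonian path of $Q_n-\hR$. Delete the edges incident with $U$. We obtain a state with deficiency at most $3m+2\le4m$, with $|Z|\le m$, and with no used port.

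\begin{claim}
If $F$ is a state with positive deficiency and $|Z(F)|\le9nm$, then there is a state $F^*$ with smaller deficiency, with $|Z(F^*)|\le|Z(F)|+2n$, and with at most one more used port.
\end{claim}
\begin{proof}[Proof of the Claim]
Let $\mathcal F$ be the family of states with a marked deficient vertex outside $\hR$, and let $Y$ be the set of free vertices outside $\hR$. Mark such a vertex in $F$ and define $\mathcal F_j$ and $S_j$ as in Lemma~\ref{posa}. A rotation within $\mathcal F$ with pivot in $Y$ preserves the deficiency and the used ports, and adds at most one element to $Z$.

{\sc Step 1: many vertices can be marked.} Let $(F',v)\in\mathcal F_j$ with $j<n$, and let $u\in Y$ be a neighbor of $v$ with $uv\notin F'$. Let $P$ and $P'$ be the paths of $F'$ containing $v$ and $u$. Note that $v$ is an end of $P$.
\begin{itemize}
\item If $P'=P$, let $uw$ be the edge at $u$ leading towards $v$.
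\item If $P'\ne P$ contains a terminal, let $uw$ be the edge at $u$ leading towards this terminal.
\item If $P'\ne P$ contains no terminal and $u$ has degree two, choose $uw\in F'$ with $w\notin\hR$. This is possible because $\hR$ is a subcube.
\end{itemize}
In the first two cases $w$ is an inner vertex or a terminal, so again $w\notin\hR$. In all three cases $(F'+uv-uw,w)\in\mathcal F$. In the only remaining case $F'+uv$ is a state, and we can take it as $F^*$.

We may therefore assume that Lemma~\ref{posa} applies for all $j<n$. Each vertex of $S_j$ has at most one neighbor in $\hR$. So if $|S_j|\le\tau/2$, then
$$2|S_{j+1}|\ge|N(S_j)\cap Y|\ge4|S_j|-|S_j|=3|S_j|.$$
Since $(3/2)^n>\tau$, it follows that $|S_n|>\tau/2$. The vertices of $S_n$ have the same parity. Hence the set $X\subseteq B\setminus R$ of blocks meeting $S_n$ satisfies $|X|>\tau/4\ge2^a$.

{\sc Step 2: a route to a port.} Choose $x\in X$ and a port $p$ independently and uniformly at random. For $0\le j\le n-2$, let $y^j\in B$ agree with $p$ in the first $j$ coordinates and with $x$ in the others. With repetitions omitted, these vertices form a path from $x$ to $p$, the \emph{route}. It meets $R$ only in $p$, because $y^j\notin R$ for $j\le a+c$, while for larger $j$ the first $a+c$ coordinates of $y^j$ are those of $p$. For a fixed $z\in B$,
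$$\Pr(y^j=z)\le2^{-j}\cdot\frac{2^j}{|X|}\le2^{-a}\quad(j\le a),\qquad\Pr(y^j=z)\le2^{-a}\quad(j>a).$$
As $n|Z(F)|\le9n^2m<2^a$, we can fix a route disjoint from $Z(F)$.

{\sc Step 3: following the route.} Take a sequence of at most $n$ rotations that marks a vertex in the block $x$. Stop it as soon as the marked vertex $w$ lies in a block $y$ of the route, possibly before any rotation. A rotation that deletes an edge inside a block marks a vertex of that block. Hence all blocks of the route other than $p$ are still intact, except that the last rotation may have deleted an edge of the arch of $y$. There are three cases.
\begin{enumerate}[(a)]
\item If $w$ is upper, put $v=w$.
\item If $w$ is lower and $y$ is intact, let $w,w',z',z$ be its arch. Replace $zz'$ with $wz$ and put $v=z'$.
\item If $w$ is lower and $y$ is not intact, then the last pivot was an upper vertex of $y$. The previous marked vertex $v$ is its neighbor outside $y$, so $v$ is an upper vertex of a block adjacent to $y$. Undo the last rotation.
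\end{enumerate}
In each case we have a state with the same deficiency as $F$, a deficient upper vertex $v$ in a block $y_0\notin R$, and a path $y_0,y_1,\dots,y_\ell=p$ in which $y_1,\dots,y_{\ell-1}$ are intact blocks of the route. Replace the arches of $y_1,\dots,y_{\ell-1}$ with their lower edges. This isolates their upper vertices and changes no ends of the other paths. Thread from $v$ through these blocks, and add one more edge to an upper vertex of the unused port $p$. The result is a state $F^*$ with smaller deficiency. The rotations added at most $n$ elements to $Z$, and all other new elements lie on the route.
\end{proof}

We apply the Claim at most $4m$ times, which is possible as $m+4m\cdot2n\le9nm$. We arrive at a state $F$ of deficiency zero with at most $4m$ used ports. By (i) it is a partial connector. In the pair-set $A'$ given by Lemma~\ref{residual}, the faulty vertices are exactly those outside $\hR$, and the terminals are upper vertices of distinct port blocks. Its proper pairs form a balanced pure pair-set in $\hR$ of size at most $2m\le2^{a-4}$. By Lemma~\ref{router}, $A'$ is connectable, and hence so is $A$.
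\end{proof}

A \emph{core} of $A$ is a set $K$ that minimizes $|N[K]\setminus U|-5|K|$ among all sets of at most $\tau$ non-faulty vertices.

\begin{lemma}\label{core}
Let $n\ge100$, $k=|A|\le2^{n/2}/(10n)^3$, and let $K$ be a core of $A$. Then
\begin{enumerate}[\upshape(1)]
\item $|N[K]\setminus U|\le5|K|$, $|K|\le|U|$ and $|U\cup N[K]|\le12k$;
\item $|N(S)\setminus(U\cup N[K])|\ge4|S|$ for every set $S$ of at most $\tau/2$ non-faulty vertices outside $K$;
\item $|K|\le300\frac kn\log(2+\frac kn)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparison with the empty set gives the first inequality of (1). By Lemma~\ref{expand}, $6|K|\le|N[K]|\le|U|+5|K|$. So $|K|\le|U|\le2k$, and (1) follows. In (2) we have $|K\cup S|\le\tau$. Comparison with $K\cup S$ gives $|N[S]\setminus(U\cup N[K])|\ge5|S|$, which implies (2).

For (3) let $s=|K|\ge1$ and $x=k/n$. Apply Lemma~\ref{expand} with $r=\lceil\log s\rceil\le n/2$, noting that $s\le2^r\le\sum_{i\le r}\binom ni$. Together with (1) it yields $s\le24x\log(4s)$. Since $\log(4s)\le3\sqrt s$, we get $4s\le(144x)^2\le(2+x)^{12}$. Therefore $s\le288x\log(2+x)$.
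\end{proof}

\begin{theorem}\label{local}
Let $n\ge100$ and let $A$ be a balanced pair-set with $k=|A|\le2^{n/2}/(10n)^3$. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $A$ is connectable;
\item every set of at most $300\frac kn\log(2+\frac kn)$ vertices is servable;
\item some core of $A$ is servable.
\end{enumerate}
\end{theorem}
\begin{proof}
A connector has $2^n-k$ edges. A set $S$ as in (2) has at most $150k$ vertices, so it meets at most $300k<2^n-k$ of these edges. The edges meeting $S$ thus leave some pair unjoined, and they form a partial connector serving $S$. So (1) implies (2). By Lemma~\ref{core}\,(3), (2) implies (3).

Let $F$ serve a core $K$. We may delete the edges of $F$ that do not meet $K$. Let $A'$ be given by Lemma~\ref{residual}. The union of its pairs lies in $U\cup N[K]$, so it has at most $12k\le\tau/(80n^2)$ vertices. Every non-faulty vertex of $A'$ is non-faulty for $A$ and lies outside $K$. By Lemma~\ref{core}\,(2), Proposition~\ref{expanding} applies to $A'$. Hence $A'$ and $A$ are connectable.
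\end{proof}

\section{Special cases: serving the core}

An \emph{exit map} on $S$ is an injection $f$ from $S$ to the free vertices such that $f(v)$ is always adjacent to $v$. A \emph{cycle} of $f$ is a periodic orbit, where period two is allowed. If $f$ has no cycle, then the edges $vf(v)$ form disjoint paths, the \emph{chains} of $f$. Each chain ends at a free vertex outside $S$, and only its first vertex can be a terminal. The next lemma shows that a second edge at the first vertices can always be supplied.

\begin{lemma}\label{chains}
Let $n\ge100$, let $A$ be pure and let $|S|\le\tau$. If $S$ has an exit map without cycles, then $S$ is servable.
\end{lemma}
\begin{proof}
An \emph{outlet} of a path is an end that is free and lies outside $S$. Consider the linear forests with $\deg\le b$ in which every path that has an edge or meets $S$ has an outlet. The chains form such a forest. None of these forests has two terminals on one path, so they are partial connectors. Suppose that their minimum deficiency on $S$ is positive. Let $\mathcal F$ consist of those attaining the minimum, with a marked deficient vertex of $S$.

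Let $(F,v)\in\mathcal F$. Then $v$ is one end of a path $P$ whose other end is an outlet. Let $u$ be any neighbor of $v$ with $uv\notin F$. If $u\in P$, let $uw$ be the edge at $u$ leading towards $v$. If $u\notin P$, then $u$ is neither isolated nor an outlet, since otherwise $F+uv$ would contradict minimality. In this case let $uw$ be the edge at $u$ leading towards an outlet of its path. In both cases $F+uv-uw$ is a forest of the kind considered, and $w\in S$ by minimality. So $(F+uv-uw,w)\in\mathcal F$.

Apply Lemma~\ref{posa} with $Y=V$ and with $j$ so large that $S_j=S_{j+1}$. It gives $|N[S_j]|\le3|S_j|$ for the nonempty set $S_j\subseteq S$, contrary to Lemma~\ref{expand}.
\end{proof}

\begin{lemma}\label{exit}
Let $d$ be sufficiently large and $\eta=d^{-1/6}/8$. If every vertex of $S$ has at least $d$ free neighbors and $3|S|\le2^{(1-4\eta)d}$, then $S$ has an exit map without cycles.
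\end{lemma}
\begin{proof}
Put $D=\lfloor2\eta d\rfloor$ and $D'=\lceil(1-4\eta)D\rceil\le(1-3\eta)D$. We first choose arcs from each vertex of $S$ to exactly $D$ of its free neighbors so that every in-degree is at most $D'$. The two parity classes of $S$ can be treated separately. By the max-flow min-cut theorem, it suffices to check the following. If $X\subseteq S$ lies in one class and $Y$ is a set of free vertices of the other class, then at least $D|X|-D'|Y|$ edges join $X$ to free vertices outside $Y$. We may assume that $|Y|<|X|/(1-4\eta)\le2|X|$. By Proposition~\ref{known}\,(2), the number of edges between $X$ and $Y$ is at most
$$\tfrac12(|X|+|Y|)(1-4\eta)d\le(1-2\eta)d|X|.$$
This leaves at least $2\eta d|X|\ge D|X|$ edges, as required.

Let $L$ be the least integer with $(1-\eta)^L\le\eta$, so that $1\le L\le d$. Let $p_0,\dots,p_L$ be probabilities with sum $1$ and $p_{i+1}=(1-\eta)p_i$. Then $p_L\le\eta p_0$ and every $p_i\ge\eta^2/2$. We claim that there is a partition $V=V_0\cup\dots\cup V_L$ such that for every $i$
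\begin{itemize}
\item each vertex of $S$ has at least $(1-\eta)p_iD$ out-neighbors in $V_i$;
\item each vertex has at most $(1-2\eta)p_iD$ in-neighbors in $V_i$.
\end{itemize}
Place the vertices independently, each in $V_i$ with probability $p_i$. By the Chernoff bound, the conditions at a given vertex fail with probability at most $4(L+1)\exp(-\eta^4D/6)=\exp(-\Omega(d^{1/6}))$. This event depends on the placement of at most $2D$ vertices, and each placement affects at most $2D$ events. The local lemma gives the partition.

A bipartite graph whose left degrees are at least $t>0$ and whose right degrees are at most $t$ has a matching covering the left side. Since $(1-\eta)p_{i+1}\ge(1-2\eta)p_i$, there is an injection $h$ along arcs that maps $S\cap V_i$ into $V_{i+1}$ for all $i<L$. Since $(1-\eta)p_0\ge(1-2\eta)(p_0+p_L)$, there is an injection $g$ along arcs from $S\cap(V_0\cup V_L)$ into $V_0$.

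Start at a vertex of $S\cap V_L$ and iterate $g$. As $g$ is injective and takes no value in $V_L$, this orbit never repeats, and so it leaves $S$. Let $O$ be the set of vertices of $S$ on such orbits. Define $f=g$ on $O$ and $f=h$ on $S\setminus O$. The images of $g$ and $h$ are disjoint, so $f$ is an exit map. Orbits starting in $O$ leave $S$. Along any other orbit the index of the class increases until the orbit leaves $S$ or reaches $S\cap V_L\subseteq O$. Hence $f$ has no cycle.
\end{proof}

\begin{theorem}\label{degree}
There is $d_0$ such that for $d_0\le d\le n/2$, every balanced pure pair-set with at most $n2^{d-d^{5/6}}$ pairs for which every vertex has at least $d$ free neighbors is connectable.
\end{theorem}
\begin{proof}
For large $d_0$ we have $n\ge100$ and $|A|\le n2^{n/2-(n/2)^{5/6}}\le2^{n/2}/(10n)^3$. By Lemma~\ref{core}\,(3), a core $K$ satisfies $3|K|\le900d\,2^{d-d^{5/6}}\le2^{d-d^{5/6}/2}$. It is servable by Lemmas~\ref{exit} and~\ref{chains}, and Theorem~\ref{local} applies.
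\end{proof}

We turn to pair-sets of linear size. Theorem~\ref{local} applies to them, because $4n\le2^{n/2}/(10n)^3$ for $n\ge100$.

\begin{lemma}\label{small}
Let $n\ge100$ and let $U$ contain at most $2n-4$ vertices of each parity. Then a core $K$ has at most two vertices of each parity, and each of them has at most $20$ free neighbors. If $U$ contains at most $n-1$ vertices of each parity, then $K$ has at most one vertex of each parity.
\end{lemma}
\begin{proof}
We have $|K|\le|U|\le4n$. Lemma~\ref{expand} with $r=2$ gives $32|K|\le|N[K]|\le4n+5|K|$, so $|K|\le n/6$. Let the larger parity class of $K$ have $j$ vertices. They have at least $j(n-j+1)$ neighbors, of which at most $5|K|\le10j$ are free. Hence $j(n-j-9)\le2n$, which forces $j\le2$. Thus $|N[K]\setminus U|\le20$. Under the stronger hypothesis, two vertices of the same parity have at least $(2n-2)-(n-1)>20$ free neighbors together, so they cannot both lie in $K$.
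\end{proof}

\begin{theorem}\label{linear}
Let $n\ge100$. An odd pair-set $A$ with $|A|\le2n-4$ is connectable iff no vertex is blocked.
\end{theorem}
\begin{proof}
In a connector, a blocked terminal would be joined to a terminal other than its partner, and a blocked free vertex would join two terminals of the same parity. So the condition is necessary. Assume that it holds, and let $K$ be a core. By Theorem~\ref{local} it suffices to serve $K$, and we may assume that $K\ne\emptyset$.

Let $K'$ arise from $K$ by removing the terminals adjacent to their partners. Every vertex of $K'$ has a free neighbor. Two vertices of the same parity have at least $2n-2$ neighbors together, and at least two of these are free. By Lemma~\ref{small} and Hall's theorem, $K'$ has an exit map. Choose one, $f$, with the fewest cycles. We use two observations.
\begin{enumerate}[(a)]
\item If $v$ lies on a cycle of $f$, then all its free neighbors are values of $f$. In particular, there are at most two of them. Indeed, redirecting $v$ to a free neighbor that is not a value would destroy its cycle and create no new one.
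\item Let $P$ be a path of free vertices whose ends have opposite parities and have $i$ and $j$ free neighbors. Then at least $(n-i)+(n-j)-(2n-4)=4-i-j$ pairs have one terminal adjacent to each end of $P$. Any such pair can be joined through $P$.
\end{enumerate}
We shall join at most two pairs by disjoint paths so that
\begin{equation}\tag{$*$}
\text{on the vertices of $K'$ off these paths, $f$ has no cycle and takes no value on these paths.}
\end{equation}
If $f$ has no cycle, no path is needed.

{\sc Case 1: four vertices lie on cycles.} Then $K$ is the image of $f$, and by (a) it contains all free neighbors of its vertices. It induces two disjoint edges, a path on four vertices, or a $4$-cycle. In the first case (b) offers two pairs for each edge, and we choose different ones. In the second case we apply (b) to the whole path. In the third case the two vertices of either parity have $2n-4$ terminal neighbors together, so every terminal has a neighbor in $K$. Any two vertices of opposite parities in a $4$-cycle are the ends of a Hamiltonian path of it. So any pair can be joined through all of $K$.

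{\sc Case 2: $f(u)=v$, $f(v)=u$ is the only cycle.} If $u$ or $v$ has only one free neighbor, we apply (b) to the edge $uv$. Otherwise, by (a), $K'=\{u,u',v,v'\}$, the free neighbors of $u$ are $v$ and $w=f(u')$, and those of $v$ are $u$ and $z=f(v')$. We cannot have both $w=v'$ and $z=u'$, as this would be a second cycle.

We show that $w$ is the only free neighbor of $u'$. Suppose that $w'$ is another one, and consider the exit map
$$v\mapsto u,\qquad u\mapsto w,\qquad u'\mapsto w',\qquad v'\mapsto z.$$
By the choice of $f$ it has a cycle. If $w'=v$, this cycle must be $u',v,u,v'$, so $w=v'$ and $z=u'$, which was excluded. If $w'\ne v$, then $v$ is not a value, and the only cycle is $u',v'$, with $z=u'$. Then (a) holds for the new map as well, although $u'$ has the three free neighbors $v,w,w'$. This contradiction proves the assertion. Symmetrically, $z$ is the only free neighbor of $v'$.

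In particular, $v'$ is not adjacent to $u$ and $u'$ is not adjacent to $v$. So $u',w,u,v,z,v'$ is a path on six distinct vertices. If $v'$ is free, we apply (b) to the path $u,v,z,v'$. If $u'$ is free, we argue symmetrically. Let both be terminals. Together, $u$ and $u'$ have only two free neighbors, so every terminal of the opposite parity is adjacent to one of them. As $u'\in K'$, its partner $\beta$ is adjacent to $u$, and so $\beta\ne v'$. Likewise the partner $\alpha$ of $v'$ is adjacent to $v$. We use the paths $u',w,u,\beta$ and $v',z,v,\alpha$.

Thus $(*)$ can always be achieved. Join each terminal of $K\setminus K'$ that is not yet on a path to its partner by an edge. Add the chains of $f$ on the remaining vertices of $K'$. If the first vertex of a chain is free, attach it to an unused terminal outside $K$. This can be done greedily, since each vertex of $K$ has at least $n-20\ge80$ terminal neighbors. Each chain now contains exactly one terminal, and at most six of the at least $80$ pairs are joined. We have obtained a partial connector serving $K$.
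\end{proof}

The second part of the following corollary is Locke's conjecture \cite{L} for $n\ge100$. It was proved for $j\le4$ and all $n\ge j+2$ in \cite{CG}.

\begin{corollary}
Let $n\ge100$.
\begin{enumerate}[\upshape(1)]
\item Every balanced pure pair-set with at most $n-1$ pairs is connectable.
\item If $W$ consists of $j$ even and $j$ odd vertices and $j\le n-2$, then $Q_n-W$ is Hamiltonian.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Every vertex has a free neighbor, and by Lemma~\ref{small} a core has at most one vertex of each parity. So Lemma~\ref{chains} serves it, unless it consists of two vertices $u,v$, each being the only free neighbor of the other. In that case there are $n-1$ pairs and every terminal is adjacent to $u$ or $v$. If some pair is odd, join it through the edge $uv$. Otherwise join one even pair through $u$ and another through $v$. Now apply Theorem~\ref{local}.

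(2) Choose an edge $\alpha\beta$ at distance at least $3$ from $W$. Let $A$ have the proper pair $\{\alpha,\beta\}$ and the faulty set $W$. Every vertex has at least two free neighbors. By Lemma~\ref{small}, a core has at most one vertex of each parity and avoids $\alpha$ and $\beta$. Join each of its vertices to two free neighbors, using the edge between its two vertices if there is one. This serves the core. By Theorem~\ref{local} there is a connector, and the edge $\alpha\beta$ closes it to a Hamiltonian cycle of $Q_n-W$.
\end{proof}

It remains to give the examples.

\begin{proposition}\label{examples}
Let $n\ge10$. There are odd pair-sets that are not connectable and have
\begin{enumerate}[\upshape(1)]
\item $2n-3$ pairs, with a free neighbor at every vertex;
\item $(n-d)2^d$ pairs, with at least $d$ free neighbors at every vertex, for any $1\le d\le n/2$.
\end{enumerate}
\end{proposition}
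\begin{proof}
Let $z$ have ones exactly in the last five coordinates. In both examples the pairs are $\{\alpha,\alpha\oplus z\}$ for $\alpha\in T$, so the set of terminals is invariant under translation by $z$.

(1) Take even vertices $u,u'$ at distance two with a common neighbor $w$, and let $T=N(\{u,u'\})\setminus\{w\}$. The vertices $u,u',w$ are free. Every even vertex other than $u,u'$ has at most four terminal neighbors. So all even vertices have a free neighbor, and by translation so do all odd ones. In a connector, neither $u$ nor $u'$ can lie between two terminals, so both are joined to $w$. The path through $u,w,u'$ then joins two vertices of $T$, which do not form a pair.

(2) Let $C=Q_d\times\{0\}$ and $T=N(C)\setminus C$. The sets $T$ and $T\oplus z$ are at distance at least $3$. A vertex has $n-d$ terminal neighbors if it lies in $C$ or $C\oplus z$, has $d$ if it is a terminal, and has at most $2$ otherwise. So it has at least $d$ free neighbors. A path of a connector through a vertex of $C$ would have both its ends in $T$, which is again impossible.
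\end{proof}

The Main Theorem is now proved. Part (1) is Theorem~\ref{linear} with Proposition~\ref{examples}\,(1), part (2) is Theorem~\ref{degree} with Proposition~\ref{examples}\,(2), and part (3) is a case of Theorem~\ref{local}.

\begin{thebibliography}{99}
\bibitem{A} N. Alon, The linear arboricity of graphs, Israel J. Math. 62 (1988), 311--325.
\bibitem{AS} N. Alon, J. Spencer, The Probabilistic Method, Wiley.
\bibitem{B} V. E. Bene\v{s}, Mathematical Theory of Connecting Networks and Telephone Traffic, Academic Press, 1965.
\bibitem{CK} R. Caha, V. Koubek, Spanning multi-paths in hypercubes, Discrete Math. 307 (2007), 2053--2066.
\bibitem{CG} N. Casta\~neda, I. S. Gotchev, Path coverings with prescribed ends in faulty hypercubes, arXiv:1312.1880.
\bibitem{CDGHMM} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel, A. M\"uyesser, New bounds for linear arboricity and related problems, arXiv:2507.20500.
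\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy, B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.
\bibitem{D} T. Dvo\v{r}\'ak, Hamiltonian cycles with prescribed edges in hypercubes, SIAM J. Discrete Math. 19 (2005), 135--144.
\bibitem{DGK} T. Dvo\v{r}\'ak, P. Gregor, V. Koubek, Generalized Gray codes with prescribed ends, arXiv:1603.08827.
\bibitem{GD} P. Gregor, T. Dvo\v{r}\'ak, Path partitions of hypercubes, Inform. Process. Lett. 108 (2008), 402--406.
\bibitem{Har} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, J. Combin. Theory 1 (1966), 385--393.
\bibitem{Hart} S. Hart, A note on the edges of the $n$-cube, Discrete Math. 14 (1976), 157--163.
\bibitem{H} I. Havel, On Hamiltonian circuits and spanning trees of hypercubes, \v{C}asopis P\v{e}st. Mat. 109 (1984), 135--152.
\bibitem{HMMP} J. Hyde, N. Morrison, A. M\"uyesser, M. Pavez-Sign\'e, Spanning trees in pseudorandom graphs via sorting networks, preprint, 2023.
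\bibitem{LHN} S. Latifi, M. Hegde, M. Naraghi-Pour, Conditional connectivity measures for large multiprocessor systems, IEEE Trans. Comput. 43 (1994), 218--222.
\bibitem{L} S. C. Locke, Problem 10892, Amer. Math. Monthly 108 (2001).
\bibitem{P} L. P\'osa, Hamiltonian circuits in random graphs, Discrete Math. 14 (1976), 359--364.
\end{thebibliography}

\end{document}
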